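\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\kdots}{,\ldots ,}

\title[Multiply monogenic orders via elementary geometry]
{Multiply monogenic orders via elementary geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an integrally closed, finitely generated domain of characteristic $0$, and $K$ a finite extension of degree at least $3$ of its quotient field. B\'erczes, Evertse and Gy\H{o}ry proved that only finitely many $A$-orders in $K$ have three inequivalent generators. Under a hypothesis on the Galois group, they also showed that all but finitely many orders with two inequivalent generators are of two explicit types.

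We give short proofs of both theorems in full generality. The first rests on the remark that a tetrahedron has more faces than space has coordinate axes. The second rests on the pencil of conics through four points and the action of the Galois group on the six lines joining them. The only Diophantine input is the finiteness theorem for linear unit equations, which is applied once for each theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

We first describe the results over $\Z$. The statements for general ground rings follow in Section \ref{S2}.

Let $K$ be a number field. An order $\OO$ in $K$ is \emph{monogenic} if $\OO=\Z[\al]$ for some $\al$. The numbers $\pm\al+a$ with $a\in\Z$ generate the same order, and are said to be \emph{$\Z$-equivalent} to $\al$. By a theorem of Gy\H{o}ry \cite{Gy}, the generators of a given order fall into finitely many equivalence classes.

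\medskip\noindent
{\bf Definition.} We say that $\OO$ is \emph{$k$ times monogenic} if it has at least $k$ generators, no two of which are $\Z$-equivalent.
\medskip

The subject of this paper is the following pair of theorems of B\'erczes, Evertse and Gy\H{o}ry \cite{BEG}.

\begin{theorem}\label{T1.1}
In a number field of degree at least $3$, the set of three times monogenic orders is finite.
\end{theorem}

Two times monogenic orders can be infinite in number, since $\Z[u]=\Z[u^{-1}]$ for every unit $u$. Following \cite{BEG}, we say that $\OO$ is of {\bf type I} if it has generators $\al,\be$ with
\begin{equation}\label{typeI}
\be=\frac{a_1\al+a_2}{a_3\al+a_4},\qquad a_3\neq0,
\end{equation}
where $\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)\in\GL(2,\Z)$. It is of {\bf type II} if $K$ is quartic and $\OO$ has generators $\al,\be$ with
\begin{equation}\label{typeII}
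\be=a_0\al^2+a_1\al+a_2,\qquad \al=b_0\be^2+b_1\be+b_2,\qquad a_0b_0\neq0,
\end{equation}
where the $a_i,b_i$ are integers. A finite field extension in characteristic $0$ is \emph{four times transitive} if the Galois group of its normal closure acts transitively on the ordered quadruples of distinct conjugates of a primitive element.

\begin{theorem}\label{T1.2}
Let $K$ be a number field of degree $d$, and consider its two times monogenic orders.
\\[0.1cm]
{\bf (i)} If $d=3$, all of them are of type I.
\\[0.1cm]
{\bf (ii)} If $d=4$ and the normal closure of $K$ has Galois group $S_4$, all but finitely many of them are of type I or II.
\\[0.1cm]
{\bf (iii)} If $d\geq5$ and $K/\Q$ is four times transitive, all but finitely many of them are of type I.
\end{theorem}

In \cite{BEG}, Theorem \ref{T1.1} is derived from a theorem of Evertse, Gy\H{o}ry, Stewart and Tijdeman \cite{EGST} on unit equations with three solutions. The derivation is a long combinatorial argument with repeated passage to subsequences \cite[Lemma 7.1]{BEG}. Theorem \ref{T1.2} is derived from Laurent's theorem \cite{La} through a study of the equation
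\[
(x_1-1)(x_2-1)(x_3-1)=(y_1-1)(y_2-1)(y_3-1).
\]
This takes an induction and ten cases \cite[Section 8]{BEG}, followed by a second case analysis \cite[Lemma 9.3]{BEG}. For extensions, see Evertse and Gy\H{o}ry \cite[Chapter 9]{EG} and Evertse \cite{Ev23}. Akhtari and Shumaker \cite{AS} recently removed the Galois hypothesis from Theorem \ref{T1.2}(ii). They quote the case $S_4$ from \cite{BEG} and treat the alternating group with the same machinery. We know of no earlier proof that avoids these case analyses.

We replace them by two geometric arguments. Three generators $\al,\be,\gamma$ of an order give points $(\al^{(i)},\be^{(i)},\gamma^{(i)})$ in three-space, one for each embedding of $K$. A triangle formed by these points is either parallel to a coordinate axis or has one of finitely many shapes. The box principle, applied to the faces of a tetrahedron, yields a triangle of the second kind, and this triangle leaves only finitely many positions for the other points.

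Two generators give points $(\al^{(i)},\be^{(i)})$ in the plane. The slopes of the six lines joining four of them are units, and they satisfy the relation of Desargues' involution theorem. The monomials of degree $0$ in six slopes form a representation of $S_4$ with just two irreducible constituents. As a result, a single minimal vanishing subsum of Desargues' relation suffices to reach the conclusion, and the two constituents account for types I and II.

Several ingredients come from earlier work. From \cite{BEG} we keep the units $\ve_{ij}$, the invariant $\tau$, the plan of controlling $\tau$ first and a scaling factor afterwards, and the three alternatives of Lemma \ref{L6.2}. Lemma \ref{L3.2} is a form of the theorem of \cite{EGST}, and its proof starts from the same six-term determinant. We include proofs of all these. What we quote is the unit equation theorem (Theorem \ref{T3.1}), Roquette's theorem on unit groups, and standard algebra. Because of Theorem \ref{T3.1}, our proofs are ineffective, as are the original ones.

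Sections \ref{S3} and \ref{S4} are preparatory. The two geometric arguments are in Sections \ref{S5} and \ref{S6}, which are independent of each other.

\section{The results over finitely generated domains}\label{S2}

Throughout, $A$ is an integrally closed domain of characteristic $0$ that is finitely generated as a $\Z$-algebra, $L$ is its quotient field, and $K$ is an extension of $L$ of finite degree $d\geq3$, with normal closure $G$.

An \emph{$A$-order} in $K$ is a ring $\OO\supseteq A$ that is integral over $A$ and has quotient field $K$. Elements $\al,\be$ are \emph{$A$-equivalent} if $\be=u\al+a$ with $u\in A^*$, $a\in A$. The order $\OO$ is \emph{$k$ times monogenic} if $\OO=A[\al]$ holds for at least $k$ pairwise $A$-inequivalent elements $\al$. The two theorems below are Theorems 3.1 and 3.2 of \cite{BEG}.

\begin{theorem}\label{T2.1}
The set of three times monogenic $A$-orders in $K$ is finite.
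\end{theorem}

An $A$-order is of {\bf type I} if it can be written as $A[\al]=A[\be]$, where \eqref{typeI} holds with a matrix in $\GL(2,L)$. It is of {\bf type II} if $d=4$ and it can be written as $A[\al]=A[\be]$, where \eqref{typeII} holds with coefficients in $A$.

\begin{theorem}\label{T2.2}
Consider the two times monogenic $A$-orders in $K$.
\\[0.1cm]
{\bf (i)} If $d=3$, all of them are of type I.
\\[0.1cm]
{\bf (ii)} If $d=4$ and $\Gal(G/L)\cong S_4$, all but finitely many of them are of type I or II.
\\[0.1cm]
{\bf (iii)} If $d\geq5$ and $K/L$ is four times transitive, all but finitely many of them are of type I.
\end{theorem}

If $A$ is a principal ideal domain, the matrix in \eqref{typeI} can be scaled to have coprime entries in $A$. It then lies in $\GL(2,A)$ by Lemma \ref{L4.3} below. So Theorems \ref{T1.1} and \ref{T1.2} are the case $A=\Z$.

\section{Unit equations}\label{S3}

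Let $A_G$ be the integral closure of $A$ in $G$, and put $\Gamma:=A_G^*$. As $A$ is Noetherian and integrally closed, $A_G$ is a finite $A$-module. The unit group of a domain finitely generated over $\Z$ is finitely generated (Roquette \cite{Ro}), so $\Gamma$ is finitely generated.

We call a variable quantity \emph{confined} if it lies in a finite set that depends only on $A$ and $K$. Products, quotients, conjugates over $L$ and roots of bounded order of confined elements of $G^*$ are again confined.

A vanishing sum of non-zero terms is \emph{minimal} if no proper non-empty subsum vanishes. Every vanishing sum of non-zero terms splits into minimal ones, each with at least two terms.

\begin{theorem}\label{T3.1}
Fix $n\geq2$. If $t_1+\cdots+t_n=0$ is a minimal vanishing sum in $G$ and all quotients $t_i/t_j$ lie in $\Gamma$, then these quotients are confined.
\end{theorem}

After division by $-t_j$, this is the standard theorem that $x_1+\cdots+x_{n-1}=1$ has only finitely many solutions without vanishing subsums in a finitely generated multiplicative group in characteristic $0$. It goes back to Evertse and to van der Poorten and Schlickewei; see \cite[Theorem 1.1]{ESS} for a quantitative form.

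We shall twice use the following remark. If $x,z\in G\setminus\{0,1\}$ are distinct, then
\begin{equation}\label{recover}
\lambda=\frac{x}{z}\quad\text{and}\quad\mu=\frac{1-x}{1-z}\quad\text{determine $x$ and $z$.}
\end{equation}
Indeed, $(\lambda-\mu)z=1-\mu\neq0$ and $x=\lambda z$.

\begin{lemma}\label{L3.2}
Let $x,y,z\in G\setminus\{0,1\}$ be pairwise distinct. Suppose that the quotients of $x,y,z$ and the quotients of $1-x,1-y,1-z$ lie in $\Gamma$. Then $x,y,z$ are confined.
\end{lemma}

\begin{proof}
The six numbers
\begin{align*}
p_1&=x(1-y),& p_2&=y(1-z),& p_3&=z(1-x),\\
q_1&=y(1-x),& q_2&=z(1-y),& q_3&=x(1-z)
\end{align*}
have their quotients in $\Gamma$, and satisfy
\[
p_1+p_2+p_3-q_1-q_2-q_3=0,\qquad p_1p_2p_3=q_1q_2q_3 .
\]
The differences $p_1-q_j$ are $x-y$, $(x-z)(1-y)$ and $x(z-y)$. So by cyclic symmetry, $p_i\neq q_j$ for all $i,j$.

Split the sum into minimal vanishing subsums. There are at most two, since otherwise each would have two terms and one of them would be $p_i-q_j$. Within each subsum, the quotients are confined by Theorem \ref{T3.1}.

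If there are two subsums, one of them has at most three terms. Say it involves $r$ of the $p_i$ and $s$ of the $q_j$. Then $r\neq s$, because $r+s\in\{2,3\}$ and $(r,s)\neq(1,1)$. Take a term $u$ of this subsum and a term $v$ of the other. Up to a confined factor, $(u/v)^{r-s}$ equals $p_1p_2p_3/(q_1q_2q_3)=1$. Hence $u/v$ is confined.

So in either case all quotients of the six numbers are confined. Among them are $p_1/q_2=x/z$, $q_1/p_2=(1-x)/(1-z)$ and $p_2/q_3=y/x$. Now apply \eqref{recover}.
\end{proof}

\section{Auxiliary results on generators}\label{S4}

Let $\xi\mapsto\xi^{(i)}$ $(i=1\kdots d)$ be the $L$-embeddings of $K$ in $G$. The conjugates of an $L$-basis of $K$ form an invertible matrix. Hence for $\xi_1\kdots\xi_r\in K$,
\begin{equation}\label{rank}
\xi_1\kdots\xi_r\text{ are linearly dependent over }L
\iff \operatorname{rank}\big(\xi_j^{(i)}\big)<r .
\end{equation}

By a \emph{generator} we mean an element $\al$ that is integral over $A$ with $L(\al)=K$. Its monic minimal polynomial lies in $A[X]$, since $A$ is integrally closed. Therefore
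\begin{equation}\label{basis}
1,\al\kdots\al^{d-1}\text{ is both an $A$-basis of $A[\al]$ and an $L$-basis of $K$.}
\end{equation}
We call generators $\al,\be$ \emph{twins} if $A[\al]=A[\be]$ and they are not $A$-equivalent. To twins we attach the points $Q_i:=(\al^{(i)},\be^{(i)})\in G^2$ and the slopes
\[
\ve_{ij}=\ve_{ji}:=\frac{\be^{(i)}-\be^{(j)}}{\al^{(i)}-\al^{(j)}}\qquad(i\neq j)
\]
of the lines joining them.

\begin{lemma}\label{L4.1}
Let $\al,\be$ be twins, and let $i,j,k$ be distinct indices. Then
\\[0.1cm]
{\bf (i)} $\ve_{ij}\in\Gamma$;
\\[0.1cm]
{\bf (ii)} $\al^{(j)}-\al^{(k)}$ divides $\ve_{ij}-\ve_{ik}$ in $A_G$;
\\[0.1cm]
{\bf (iii)} $1,\al,\be$ are linearly independent over $L$, and no line contains all of $Q_1\kdots Q_d$.
\end{lemma}

\begin{proof}
Write $\be=F(\al)$ with $F\in A[X]$. Then $\ve_{ij}=\Phi(\al^{(i)},\al^{(j)})$, where
\[
\Phi:=\frac{F(X)-F(Y)}{X-Y}\in A[X,Y].
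\]
This gives (ii) and $\ve_{ij}\in A_G$. By symmetry $\ve_{ij}^{-1}\in A_G$, whence (i). A linear dependence would give $\be=u\al+a$, with $u,a\in A$ by \eqref{basis}. Here $u=\ve_{12}\in\Gamma\cap L=A^*$, which is impossible for twins. The rest of (iii) follows from \eqref{rank}.
\end{proof}

For a generator $\al$, put
\[
\tau_k(\al):=\frac{\al^{(k)}-\al^{(1)}}{\al^{(2)}-\al^{(1)}},\qquad
\tau(\al):=(\tau_3(\al)\kdots\tau_d(\al)).
\]
For twins $\al,\be$ and $k\geq3$ we have
\begin{equation}\label{tau}
\frac{\ve_{1k}}{\ve_{12}}=\frac{\tau_k(\be)}{\tau_k(\al)},\qquad
\frac{\ve_{2k}}{\ve_{12}}=\frac{1-\tau_k(\be)}{1-\tau_k(\al)} .
\end{equation}
The next lemma takes the place of \cite[Lemma 7.2]{BEG}.

\begin{lemma}\label{L4.2}
The twins $\al,\be$ with given values of $\tau(\al)$ and $\tau(\be)$ yield only finitely many orders $A[\al]$.
\end{lemma}

\begin{proof}
Fix one such pair $\al_0,\be_0$, and let $\al,\be$ be any other. From $\tau(\al)=\tau(\al_0)$ and \eqref{rank} we get $\al=u\al_0+a$ with $u\in L^*$, $a\in L$.

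By Lemma \ref{L4.1}(iii), there is $k\geq3$ with $\delta:=\ve_{1k}/\ve_{12}-1\neq0$. By \eqref{tau}, the same $k$ and $\delta$ serve for all our pairs. Put $\rho:=\al_0^{(k)}-\al_0^{(2)}$. Then $u\rho=\al^{(k)}-\al^{(2)}$ lies in $A_G$, and so does $\delta/(u\rho)$, by Lemma \ref{L4.1}(i),(ii). Fix a non-zero $c\in A$ with $c/\rho,\,c\rho/\delta\in A_G$. Then $cu$ and $c/u$ lie in $A_G\cap L=A$, so $cu$ divides $c^2$ in $A$.

Being Noetherian and integrally closed, $A$ is a Krull domain \cite[Chapter VII, \S1]{Bo}, so $c^2$ has only finitely many divisors up to units. Thus $u$ lies in finitely many cosets of $A^*$. Finally, if $\al'=u'\al_0+a'$ arises from another pair and $u'/u\in A^*$, then $\al'-(u'/u)\al$ lies in $L$ and is integral over $A$. It therefore lies in $A$, and $A[\al']=A[\al]$.
\end{proof}

The last lemma of this section is needed only to pass from Theorem \ref{T2.2} to Theorem \ref{T1.2}. It is \cite[Lemma 6.4]{BEG}. For principal ideal domains, a different short proof is in \cite[Section 2]{Ev23}.

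\begin{lemma}\label{L4.3}
Let $\al,\be$ be generators with $A[\al]=A[\be]=\OO$. Suppose that \eqref{typeI} holds with $a_1\kdots a_4\in A$ generating the unit ideal. Then $a_1a_4-a_2a_3\in A^*$.
\end{lemma}

\begin{proof}
Otherwise the matrix has rank one modulo some maximal ideal $\fm$. Over $A/\fm$ we can then factor
\[
(a_3X+a_4)Y-(a_1X+a_2)=f(X)g(Y),
\]
with $f,g$ non-zero of degree at most $1$. The $A/\fm$-algebra $R=\OO/\fm\OO$ has dimension $d$ and is generated by each of $\al,\be$. So $R/f(\al)R$ and $R/g(\be)R$ have dimension at most $1$. Hence multiplication by $f(\al)g(\be)$ on $R$ has rank at least $d-2>0$. But $f(\al)g(\be)=0$ by \eqref{typeI}.
\end{proof}

\section{Proof of Theorem \ref{T2.1}}\label{S5}

A \emph{$\Gamma$-vector} is a vector in $(G^*)^3$ whose coordinates have their quotients in $\Gamma$. A \emph{configuration} is a tuple of points $P_i\in G^3$ such that all differences $P_i-P_j$ $(i\neq j)$ are $\Gamma$-vectors. In particular, no line $P_iP_j$ is parallel to a coordinate axis. We call a plane \emph{axial} if it is parallel to a coordinate axis, and a configuration \emph{degenerate} if it lies in an axial plane.

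A \emph{similarity} is coordinatewise multiplication by a $\Gamma$-vector, followed by a translation. The similarities form a group that preserves configurations and axial planes. Any two points of a configuration can be moved by a similarity to $(0,0,0)$ and $(1,1,1)$.

If $(x,y,z)$ forms a non-degenerate configuration with these two points, then $x,y,z$ are distinct, since the planes $X=Y$, $Y=Z$, $Z=X$ are axial. So Lemma \ref{L3.2} gives:
\begin{equation}\label{triangle}
\begin{gathered}
\text{for given $P,P'$, there are only finitely many $P''$ such that}\\
\text{$(P,P',P'')$ is a non-degenerate configuration.}
\end{gathered}
\end{equation}

\begin{proposition}\label{P5.1}
Up to similarity, there are only finitely many non-degenerate configurations $(P_1\kdots P_d)$.
\end{proposition}

\begin{proof}
We first show that some three of the points form a non-degenerate configuration. If the points are coplanar, take three whose affine span contains all of them. If not, four of them are the vertices of a tetrahedron. Were its four faces all axial, two would be parallel to the same axis, and then so would their common edge. This is impossible, so some face is not axial.

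After renumbering, we may thus assume that $(P_1,P_2,P_3)$ is non-degenerate. Every line lies in an axial plane, so these three points span a plane $\Pi$, and $\Pi$ is not axial. Normalize $P_1=(0,0,0)$ and $P_2=(1,1,1)$. By \eqref{triangle} there are finitely many possibilities for $P_3$. Fix one, and let $k\geq4$.

If $P_k$ forms a non-degenerate configuration with two of $P_1,P_2,P_3$, then \eqref{triangle} leaves finitely many possibilities for $P_k$. Otherwise, for $1\leq i<j\leq3$ there is an axial plane $H_{ij}$ through $P_i,P_j,P_k$. These planes meet $\Pi$ in the three lines $P_iP_j$, which have no common point, so $P_k\notin\Pi$. Hence the $H_{ij}$ are three faces of the tetrahedron $P_1P_2P_3P_k$, and $P_k$ is their only common point. Each line $P_iP_j$ lies in just three axial planes, one for each axis. This leaves at most $27$ possibilities for $P_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2.1}]
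Let $\OO=A[\al]=A[\be]=A[\gamma]$, with $\al,\be,\gamma$ pairwise $A$-inequivalent. By Lemma \ref{L4.1}(i), the points
\[
P_i:=(\al^{(i)},\be^{(i)},\gamma^{(i)})\qquad(i=1\kdots d)
\]
form a configuration. It is non-degenerate by Lemma \ref{L4.1}(iii), because the equation of an axial plane involves at most two coordinates. The ratios defining $\tau(\al)$ and $\tau(\be)$ are invariant under similarities, so they are confined by Proposition \ref{P5.1}. By Lemma \ref{L4.2}, there are only finitely many possibilities for $\OO$.
\end{proof}

\section{Proof of Theorem \ref{T2.2}}\label{S6}

Let $\al,\be$ be twins. We begin by observing that
\begin{equation}\label{critI}
1,\al,\be,\al\be\text{ are linearly dependent over }L
\ \Longrightarrow\ A[\al]\text{ is of type I.}
\end{equation}
Indeed, in a non-trivial relation $(a_3\al+a_4)\be=a_1\al+a_2$ we have $a_3\neq0$ by Lemma \ref{L4.1}(iii). Further, $a_3\al+a_4\neq0$ and $a_1a_4-a_2a_3\neq0$, because $\al,\be\notin L$. This proves part (i) of the theorem.

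From now on, $d\geq4$ and $K/L$ is four times transitive, which covers both (ii) and (iii). The group $\Gal(G/L)$ acts on the points $Q_i$ and the slopes $\ve_{ij}$ by permuting the indices. If three of the $Q_i$ were collinear, then any three would be, contrary to Lemma \ref{L4.1}(iii). Hence
\begin{equation}\label{general}
\ve_{ij}\neq\ve_{ik}\quad\text{for all distinct }i,j,k .
\end{equation}

The line $Q_iQ_j$ is the zero set of $\ell_{ij}:=Y-\be^{(i)}-\ve_{ij}(X-\al^{(i)})$. The polynomials
\[
C_1:=\ell_{12}\ell_{34},\qquad C_2:=\ell_{13}\ell_{24},\qquad C_3:=\ell_{14}\ell_{23}
\]
vanish at $Q_1\kdots Q_4$, and are distinct because the six lines are. We have
\begin{equation}\label{conic}
C_h=Y^2-s_hXY+m_hX^2+(\text{terms of degree}\leq1),
\end{equation}
where
\begin{align*}
s_1&=\ve_{12}+\ve_{34},& s_2&=\ve_{13}+\ve_{24},& s_3&=\ve_{14}+\ve_{23},\\
m_1&=\ve_{12}\ve_{34},& m_2&=\ve_{13}\ve_{24},& m_3&=\ve_{14}\ve_{23}.
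\end{align*}
The four points impose independent conditions on the six-dimensional space of polynomials of degree at most $2$, since $\ell_{ij}\ell_{ik}$ vanishes at $Q_i,Q_j,Q_k$ but not at the fourth point. So $C_1,C_2,C_3$ are linearly dependent. The determinant with rows $(1,s_h,m_h)$ therefore vanishes:
\begin{equation}\label{desargues}
(\ve_{12}+\ve_{34})(m_2-m_3)+(\ve_{13}+\ve_{24})(m_3-m_1)+(\ve_{14}+\ve_{23})(m_1-m_2)=0 .
\end{equation}
This is Desargues' involution theorem for the line at infinity, with its classical proof. It is also an expanded form of the identity \cite[(8.4)]{BEG}. We regard it as a vanishing sum of twelve terms $\pm\ve_{ij}m_h\in\Gamma$.

Let $M$ be the group of Laurent monomials of total degree $0$ in six indeterminates $X_{ij}=X_{ji}$ $(1\leq i<j\leq4)$. The group $S_4$ acts on $M$ through the indices. The indeterminates form three \emph{opposite pairs} $\{X_{ij},X_{kl}\}$, where $\{i,j,k,l\}=\{1,2,3,4\}$. Let $U\subset M$ consist of the monomials in which the two exponents in each opposite pair are equal, and $V\subset M$ of those in which the two exponents in each opposite pair have sum $0$.

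\begin{lemma}\label{L6.1}
If a subset $W$ of $M$ is contained neither in $U$ nor in $V$, then its images under the even permutations generate a subgroup of finite index in $M$.
\end{lemma}

\begin{proof}
After tensoring with $\Q$, we have $M_\Q=U_\Q\oplus V_\Q$, with invariant summands of dimensions $2$ and $3$. Both are irreducible under the alternating group. Indeed, the cycle $(2\,3\,4)$ acts on $U_\Q$ with the irreducible characteristic polynomial $T^2+T+1$. The space $V_\Q$ is the sum of the lines spanned by $X_{12}/X_{34}$, $X_{13}/X_{24}$ and $X_{14}/X_{23}$. The Klein four-group acts on these lines by three distinct characters, and $(2\,3\,4)$ permutes them cyclically.

So the only proper invariant subspaces of $M_\Q$ are $0$, $U_\Q$ and $V_\Q$. None of them contains $W$.
\end{proof}

\begin{lemma}\label{L6.2}
Every pair of twins satisfies at least one of the following:
\\[0.1cm]
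{\bf (a)} $\ve_{ij}/\ve_{ik}$ is confined for all distinct $i,j,k\in\{1\kdots d\}$;
\\[0.1cm]
{\bf (b)} $m_2=m_3$;
\\[0.1cm]
{\bf (c)} $\ve_{12}=-\ve_{34}$.
\end{lemma}

\begin{proof}
Split \eqref{desargues} into minimal vanishing subsums, and let $\Sigma$ be the one that contains $\ve_{12}m_2$. As a subset of the twelve terms, $\Sigma$ has finitely many possibilities, so we may fix it. Divide the other terms of $\Sigma$ by $\ve_{12}m_2$, drop the signs, and read the quotients as formal monomials, with $X_{ij}$ in place of $\ve_{ij}$. This gives a non-empty set $W\subset M$.

Consider a formal quotient $\ve_{ij}m_h/(\ve_{12}m_2)$. Since $m_h/m_2$ lies in $U$, this quotient lies in $U$ only if $\{i,j\}=\{1,2\}$. So if $W\subseteq U$, then $\Sigma$ is $\ve_{12}m_2-\ve_{12}m_3$, and (b) holds.

The quotient lies in $V$ only if its numerator, like its denominator, has degrees $1,2,0$ in the three opposite pairs. So if $W\subseteq V$, then $\Sigma$ is $\ve_{12}m_2+\ve_{34}m_2$, and (c) holds.

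In the remaining case Lemma \ref{L6.1} applies. By Theorem \ref{T3.1}, the monomials in $W$ take confined values at $X_{ij}=\ve_{ij}$. Their images under permutations take conjugate values, which are confined too. Every monomial in $M$ has a fixed positive power in the group generated by these images, so its value is confined. Each $\ve_{ij}/\ve_{ik}$ is conjugate to such a quotient with indices in $\{1,2,3,4\}$, and (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2.2}, (ii) and (iii)]
We go through the alternatives of Lemma \ref{L6.2}.

Suppose that (a) holds. By \eqref{tau} and \eqref{general}, $\tau_k(\al)\neq\tau_k(\be)$ for $k=3\kdots d$. So by \eqref{tau} and \eqref{recover}, $\tau(\al)$ and $\tau(\be)$ are confined. By Lemma \ref{L4.2}, such twins yield only finitely many orders.

Suppose that (b) holds. By \eqref{conic}, $C_2-C_3$ is a non-zero linear combination of $1,X,Y,XY$, and it vanishes at $Q_1\kdots Q_4$. So in the $d\times4$ matrix with rows $(1,\al^{(i)},\be^{(i)},\al^{(i)}\be^{(i)})$, the first four rows have determinant $0$. By transitivity, so have any four rows. By \eqref{rank} and \eqref{critI}, $A[\al]$ is of type I.

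Suppose that (c) holds. If $d\geq5$, transitivity gives $\ve_{35}=-\ve_{12}=\ve_{34}$, contrary to \eqref{general}. Hence $d=4$. We have $s_1=0$, and applying $(2\,3\,4)$ gives $s_2=0$. So $C_1-C_2$ is a non-zero linear combination of $1,X,X^2,Y$ that vanishes at all the $Q_i$. By \eqref{rank} and \eqref{basis},
\[
\be=a_0\al^2+a_1\al+a_2\quad\text{with }a_0,a_1,a_2\in A,
\]
and $a_0\neq0$ by Lemma \ref{L4.1}(iii). Interchanging $\al$ and $\be$ inverts the slopes and so preserves (c). This gives the second relation in \eqref{typeII}, and $A[\al]$ is of type II.
\end{proof}

\noindent
{\bf Remark.} For $d=4$ the proof needs only even permutations of the indices. So Theorem \ref{T2.2}(ii) also holds when $\Gal(G/L)$ is the alternating group. For $A=\Z$, that case is due to Akhtari and Shumaker \cite{AS}.

\begin{thebibliography}{99}

\bibitem{AS}
S. Akhtari and J. Shumaker, \emph{A classification of multiply monogenic quartic orders}, preprint (2026), arXiv:2608.02983.

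\bibitem{BEG}
A. B\'erczes, J.-H. Evertse and K. Gy\H{o}ry, \emph{Multiply monogenic orders}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013), 467--497; arXiv:1103.4740.

\bibitem{Bo}
N. Bourbaki, \emph{Commutative Algebra, Chapters 1--7}, Springer, 1989.

\bibitem{Ev23}
J.-H. Evertse, \emph{Orders with few rational monogenizations}, Acta Arith. \textbf{210} (2023), 307--335.

\bibitem{EG}
J.-H. Evertse and K. Gy\H{o}ry, \emph{Discriminant Equations in Diophantine Number Theory}, Cambridge University Press, 2017.

\bibitem{EGST}
J.-H. Evertse, K. Gy\H{o}ry, C.L. Stewart and R. Tijdeman, \emph{On $S$-unit equations in two unknowns}, Invent. Math. \textbf{92} (1988), 461--477.

\bibitem{ESS}
J.-H. Evertse, H.P. Schlickewei and W.M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. (2) \textbf{155} (2002), 807--836.

\bibitem{Gy}
K. Gy\H{o}ry, \emph{Sur les polyn\^omes \`a coefficients entiers et de discriminant donn\'e III}, Publ. Math. Debrecen \textbf{23} (1976), 141--165.

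\bibitem{La}
M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

\bibitem{Ro}
P. Roquette, \emph{Einheiten und Divisorklassen in endlich erzeugbaren K\"orpern}, Jber. Deutsch. Math.-Verein. \textbf{60} (1957), 1--21.

\end{thebibliography}

\end{document}
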